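\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\title{A greedy construction of a completely separable MAD family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\cube}{[\omega]^{\omega}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Mildenberger, Raghavan and Stepr\=ans that $\fs\leq\fa$ yields a completely separable maximal almost disjoint family. The family is chosen greedily and is examined only after it has become maximal. The equality $\fs=\fs_{\omega,\omega}$ is not needed.
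\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
This note simplifies the proof of the main theorem of \cite{MRS}. For $a,b\subseteq\omega$, say that $a$ \emph{meets} $b$ if $a\cap b$ is infinite. A family $\A\subseteq\cube$ is \emph{almost disjoint} if no member meets another. It is a \emph{MAD family} if, in addition, it is infinite and every infinite subset of $\omega$ meets one of its members. The least size of a MAD family is $\fa$.

Write $\Fin$ for the ideal of finite subsets of $\omega$ and $\I(\A)$ for the ideal generated by $\A\cup\Fin$. The subsets of $\omega$ outside an ideal $\I$ are called \emph{positive}, and they form the collection $\I^+$. A MAD family $\A$ is \emph{completely separable} if every set in $\I^+(\A)$ contains a member of $\A$. The notion is due to Hechler \cite{He}, and it led to the following problem.

\begin{Question}[Erd\H{o}s and Shelah \cite{ES}]\label{Q}
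Does $\mathrm{ZFC}$ prove that some MAD family is completely separable?
\end{Question}

Work of Balcar, Do\v{c}k\'alkov\'a and Simon \cite{BDS,BS,Si} produced such a family under each of the hypotheses $\fs=\omega_1$, $\fb=\fd$ and $\fd\leq\fa$. Shelah \cite{Sh} obtained one from $\fs<\fa$, and also from $\fa\leq\fs$ together with assumptions from PCF theory. Raghavan and Stepr\=ans \cite{RS} introduced a variant $\fs_{\omega,\omega}$ of $\fs$ and observed that $\fs_{\omega,\omega}\leq\fa$ suffices. Mildenberger, Raghavan and Stepr\=ans \cite{MRS} then proved $\fs=\fs_{\omega,\omega}$ and deduced that $\fs\leq\fa$ suffices. See \cite{Hr,G2} for surveys.

The shortest earlier account that we know is Guzm\'an's in \cite{G1}, which is based on \cite{MRS} and \cite{Hr}. Like the proofs in \cite{Sh} and \cite{MRS}, it shows at every stage of a recursion that the family built so far can be extended inside any of its positive sets. It draws on five auxiliary results:
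\begin{enumerate}
\item the computation of the block-splitting number by Kamburelis and W\k{e}glorz \cite{KW};
\item the equality $\fs=\fs_{\omega,\omega}$, whose proof treats $\fs<\fb$ and $\fb\leq\fs$ separately;
\item a lemma on splitting the positive sets of an arbitrary almost disjoint family \cite[Lemma 7]{RS};
\item the existence of positive pseudo-intersections for decreasing sequences of such sets, which goes back to Mathias \cite{Ma};
\item the inequality $\cf(\fs)>\omega$.
\end{enumerate}

We reverse the order of the argument. Every infinite set determines a node of a binary tree. We choose almost disjoint sets with distinct nodes, and we skip any stage at which no extension is possible. The resulting family is maximal for trivial reasons. Only then do we analyze it, by showing that for \emph{any} MAD family with distinct nodes, each positive set meets $\fc$ members (Lemma \ref{lem:main}). It follows that no stage that mattered was skipped.

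For a maximal family, being positive just means meeting infinitely many members. So (3) becomes immediate, and a plain union replaces (4). Nodes are read off from sets instead of being built as limits, which removes (5). The tree has height $\fa$ instead of $\fs$, which removes (2). From (1) we keep only a short argument, given in full in Section \ref{sec:split}. The one result that we quote is the textbook inequality $\fb\leq\fa$ (see \cite[Section 8]{Bl}).

The tree of nodes, the perfect set of branches and the count along a branch are Shelah's ideas \cite{Sh}, in the form given to them in \cite{RS,MRS}. The node of a positive set is defined as in \cite{G1}. That meeting $\fc$ members is enough to obtain complete separability is also known; see the introduction of \cite{Sh}. The contribution here is the rearrangement just described and the savings that it brings. We have nothing to add on Question \ref{Q} when $\fa<\fs$.

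\section{$\fs_\omega\leq\max\{\fb,\fs\}$}\label{sec:split}
For $x\subseteq\omega$, put $x^0=x$ and $x^1=\omega\setminus x$. Recall that $\fb$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination $\leq^*$.

\begin{Def}
A set $x$ \emph{splits} $b$ if both $x^0$ and $x^1$ meet $b$. A family of subsets of $\omega$ is \emph{splitting} if each $b\in\cube$ is split by one of its members. It is \emph{$\omega$-splitting} if for each $\{b_i:i\in\omega\}\subseteq\cube$, a single member splits every $b_i$. The least sizes of such families are $\fs$ and $\fs_\omega$, respectively.
\end{Def}

\begin{Lemma}[Kamburelis and W\k{e}glorz \cite{KW}]\label{lem:split}
$\fs_\omega\leq\max\{\fb,\fs\}$.
\end{Lemma}
\begin{proof}
Take a splitting family $S$ of size $\fs$ and an unbounded family $F$ of size $\fb$ consisting of strictly increasing functions with $f(0)>0$. For $f\in F$ and $y\in S$, let
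\[
x_{f,y}=\bigcup_{k\in y}[n_k,n_{k+1}),\qquad\text{where } n_0=0 \text{ and } n_{k+1}=f(n_k).
\]
We check that these sets form an $\omega$-splitting family. Given $\{b_i:i\in\omega\}\subseteq\cube$, choose an increasing $g\in\omega^\omega$ such that $[n,g(n))\cap b_i\neq\emptyset$ whenever $i\leq n$. Choose $f\in F$ with $f\not\leq^* g\circ g$. For this $f$, the set $K=\{k:g(n_k)\leq n_{k+1}\}$ is infinite, since otherwise all large $k$ and all $n\in[n_k,n_{k+1})$ would satisfy
\[
f(n)<n_{k+2}<g(n_{k+1})\leq g(g(n_k))\leq g(g(n)).
\]
Let $y\in S$ split $K$. Each $b_i$ has a point in $[n_k,n_{k+1})$ for all but finitely many $k\in K$, so $x_{f,y}$ splits $b_i$.
\end{proof}

\section{Obtaining complete separability from $\fs\leq\fa$}\label{sec:main}
Assume $\fs\leq\fa$ throughout this section. Since $\fb\leq\fa$, Lemma \ref{lem:split} gives an $\omega$-splitting family $\langle x_\xi:\xi<\fa\rangle$, listed with repetitions if necessary.

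Let $\A$ be a MAD family. A set in $\I(\A)$ meets only finitely many members of $\A$. Conversely, if $b$ meets only finitely many members, then removing them from $b$ leaves a finite set, by maximality. Hence
\begin{equation}\label{eq:pos}
b\in\I^+(\A)\iff b\text{ meets infinitely many members of }\A.
\end{equation}
In that case $b$ meets at least $\fa$ members, because the infinite sets of the form $b\cap a$ with $a\in\A$ make up a MAD family on $b$.

From now on $\I$ is either $\Fin$ or $\I(\A)$ for a MAD family $\A$. Every $b\in\I^+$ has a $\xi<\fa$ for which both $b\cap x_\xi^0$ and $b\cap x_\xi^1$ are positive. For $\Fin$, let $x_\xi$ split $b$. For $\I(\A)$, take distinct $a_0,a_1,\dotsc\in\A$ meeting $b$ and let $x_\xi$ split every $b\cap a_n$.

\begin{Def}\label{def:node}
Let $b\in\I^+$, and let $\xi$ be least such that both $b\cap x_\xi^0$ and $b\cap x_\xi^1$ are positive. The \emph{$\I$-node} of $b$ is the sequence $\tau_\I(b)\in2^\xi$ whose value at $\zeta<\xi$ is the unique $i\in 2$ with $b\setminus x_\zeta^i\in\I$. We write $\tau(b)$ for $\tau_{\Fin}(b)$ and call it simply the \emph{node} of $b$.
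\end{Def}

Thus, for all $\sigma\in2^{<\fa}$,
\begin{equation}\label{eq:node}
\sigma\subseteq\tau_\I(b)\iff\forall\zeta\in\dom(\sigma)\ \bigl[b\setminus x_\zeta^{\sigma(\zeta)}\in\I\bigr].
\end{equation}

\begin{Lemma}\label{lem:many}
Every $b\in\I^+$ has $\fc$ positive subsets whose $\I$-nodes are pairwise incomparable.
\end{Lemma}
\begin{proof}
Fix $f\in2^\omega$. Define a decreasing sequence of positive sets by
\[
b_0=b,\qquad b_{n+1}=b_n\cap x_{\xi_n}^{f(n)},\qquad\text{where }\xi_n=\dom(\tau_\I(b_n)).
\]
Next choose sets $d_n\subseteq b_n$ in $\I$ whose union $e_f$ is positive. For $\Fin$, take distinct singletons. For $\I(\A)$, take $d_n=b_n\cap a_n$, where the $a_n\in\A$ are distinct and $a_n$ meets $b_n$; here \eqref{eq:pos} provides the $a_n$ and shows that $e_f$ is positive.

For every $n$ we have $e_f\setminus b_n\subseteq\bigcup_{m<n}d_m\in\I$. Using this for $n$ and for $n+1$, we get from \eqref{eq:node} that
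\[
\tau_\I(b_n)^\frown\langle f(n)\rangle\subseteq\tau_\I(e_f).
\]
If $f,g\in 2^\omega$ first differ at $n$, then they produce the same $b_n$. So $\tau_\I(e_f)$ and $\tau_\I(e_g)$ are incomparable.
\end{proof}

\begin{Lemma}[Main Lemma]\label{lem:main}
Let $\A$ be a MAD family whose members have pairwise distinct nodes. Then every $b\in\I^+(\A)$ meets $\fc$ members of $\A$.
\end{Lemma}
\begin{proof}
Put $\I=\I(\A)$. We show that every $e\in\I^+$ meets some $a\in\A$ with $\tau_\I(e)\subseteq\tau(a)$. Applied to the $\fc$ subsets of $b$ given by Lemma \ref{lem:many}, this yields $\fc$ different members meeting $b$, since no node extends two incomparable sequences.

Let $\sigma=\tau_\I(e)$. If $a\in\A$ meets $e$ and $\sigma\not\subseteq\tau(a)$, then for some $\zeta\in\dom(\sigma)$,
\[
\text{either}\quad\tau(a)=\sigma\upharpoonright\zeta\quad\text{or}\quad\tau(a)(\zeta)=1-\sigma(\zeta).
\]
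For a given $\zeta$, the first alternative holds for at most one $a$. Under the second, $a\cap x_\zeta^{\sigma(\zeta)}$ is finite, so $a$ meets $e\setminus x_\zeta^{\sigma(\zeta)}$. That set lies in $\I$, so this too happens for only finitely many $a$. Altogether at most $|\dom(\sigma)|+\aleph_0<\fa$ members meet $e$ and have a node not extending $\sigma$. But at least $\fa$ members meet $e$.
\end{proof}

\begin{Theorem}[Mildenberger, Raghavan and Stepr\=ans \cite{MRS}]\label{thm:main}
The inequality $\fs\leq\fa$ implies that a completely separable MAD family exists.
\end{Theorem}
\begin{proof}
List $\cube$ as $\langle b_\delta:\delta<\fc\rangle$. We choose at most one set at each stage $\delta<\fc$. Let $\A_\delta$ consist of the sets chosen before stage $\delta$, so that $|\A_\delta|<\fc$. If every infinite subset of $b_\delta$ meets a member of $\A_\delta$, skip the stage. Otherwise fix an infinite $c_\delta\subseteq b_\delta$ that meets no member of $\A_\delta$. Choose an infinite $a_\delta\subseteq c_\delta$ such that $c_\delta\setminus a_\delta$ is infinite and $\tau(a_\delta)$ is not the node of any member of $\A_\delta$. This is possible by Lemma \ref{lem:many} for $\Fin$, applied to an infinite, co-infinite subset of $c_\delta$.

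The family $\A$ of all chosen sets is almost disjoint, and its members have distinct nodes. Each $b_\delta$ meets a member of $\A_\delta$ or contains $a_\delta$, so every infinite set meets a member of $\A$. No $a_\delta$ is the last set chosen, for then $c_\delta\setminus a_\delta$ would meet no member of $\A$. Hence $\A$ is infinite, and it is a MAD family.

Now suppose $b_\delta\in\I^+(\A)$. By Lemma \ref{lem:main}, $b_\delta$ meets some $a\in\A\setminus\A_\delta$. Then $b_\delta\cap a$ is an infinite subset of $b_\delta$ that meets no member of $\A_\delta$. So stage $\delta$ was not skipped, and $a_\delta\subseteq b_\delta$.
\end{proof}

\end{document}
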